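\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{theoremBM}{Theorem BM}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\Mean}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{Norm}

\title{Logarithmic exponents in a mixed approximation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $\alpha$ a real algebraic number of degree $d+1$. Bugeaud and de Mathan found infinitely many algebraic numbers $\xi$ of degree $d$ with $|\alpha-\xi|\ll H(\xi)^{-d-1}$ and $|\Norm(\xi)|_p\ll(\log 3H(\xi))^{-\kappa}$, for an exponent $\kappa$ of order $1/d$. We obtain an exponent of order $1/(d^{3/4}+\delta)$, where $\delta$ is the Leopoldt defect of $\Q(\alpha)$ at $p$. Independently of $\delta$, we improve their bounds for the norm and for the $p$-adic conjugates of $\xi$ whenever the unit rank is at least $2$. We reach $\kappa=3/4$ for totally real cubic numbers and $\kappa=1$ for Salem numbers.
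\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $|p|_p=p^{-1}$, and write $\|x\|$ for the distance from $x$ to $\Z$. The mixed Littlewood conjecture of de Mathan and Teuli\'e \cite{MT} predicts that $q\,\|q\alpha\|\,|q|_p$ takes arbitrarily small values, whatever the real number $\alpha$. They proved it for quadratic $\alpha$, with a saving of a factor $\log q$.

Using a method of Peck \cite{Peck}, Bugeaud and de Mathan \cite{BM} carried this result over to higher degrees. Below, $H(\xi)$ is the largest absolute value of a coefficient of the minimal polynomial of $\xi$ over $\Z$, and $\Norm(\xi)$ is the product of the conjugates of $\xi$.

\begin{theoremBM}
Let $\alpha$ be real algebraic of degree $d+1\ge2$, and let $r$ be the unit rank of $\Q(\alpha)$. Infinitely many real algebraic numbers $\xi$ of degree $d$ satisfy
\begin{equation}\label{app}
|\alpha-\xi|\ll H(\xi)^{-d-1}
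\end{equation}
and, at all places $v$ of $\Q(\xi)$ above $p$,
\begin{equation}\label{conj}
|\xi|_v\ll(\log 3H(\xi))^{-1/(rd)}.
\end{equation}
In particular, they satisfy $|\Norm(\xi)|_p\ll(\log 3H(\xi))^{-1/r}$.
\end{theoremBM}

Here $|\cdot|_v$ extends $|\cdot|_p$, and the constants depend on $\alpha$ and $p$. Let us call $\kappa$ \emph{admissible} if infinitely many real algebraic $\xi$ of degree $d$ satisfy both \eqref{app} and
\[
|\Norm(\xi)|_p\ll(\log 3H(\xi))^{-\kappa}.
\]
For a fixed constant, \eqref{app} has $O(T)$ solutions with $\log H(\xi)\le T$, by \cite[Lemma 6]{BM}. If their norms behave randomly, the following question has a positive answer.

\begin{problem}
Is $\kappa=1$ admissible for all $\alpha$ and $p$?
\end{problem}

Recent work concerns the dual question. For a basis $1,\theta_1,\dots,\theta_d$ of $\Q(\alpha)$, one looks for infinitely many positive integers $Q$ with
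\begin{equation}\label{dual}
\max_{1\le i\le d}\|Q\theta_i\|\ll Q^{-1/d},\qquad |Q|_p\ll(\log Q)^{-\kappa}.
\end{equation}
The exponent $1/d$ of \cite{MT} was raised to $1/r$ by Dhanda, Flynn and Haynes \cite{DFH}, and to $2/(r+1)$ by Bugeaud and de Mathan \cite{BM26}. Both papers leave $\kappa=1$ open.

Since $d/2\le r\le d$, all these exponents have order $1/d$. They come from solving a congruence $\Tr(c\eta)\equiv0\pmod{p^s}$ in units $\eta$ so close to $1$ that the congruence is linear in $\log_p\eta$. In this paper we solve it in the non-linear range, and this changes the order of magnitude of the exponent.

\section{Results}

From now on, $\alpha$ is a real algebraic number of degree $d+1\ge2$, the field $\K=\Q(\alpha)$ has unit rank $r$, and $p$ is any prime. The \emph{Leopoldt defect} $\delta$ is defined by the property that the $p$-adic logarithms of the units span a subspace of dimension $r-\delta$ of $\K\otimes\Q_p$.

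\begin{theorem}\label{T1}
Put
\begin{equation}\label{kappa}
\kappa=\frac1{10^7d^{3/4}+4\delta}.
\end{equation}
Then $\kappa$ is admissible. Thus infinitely many real algebraic numbers $\xi$ of degree $d$ satisfy \eqref{app} and
\[
|\alpha-\xi|\cdot\min\{|\Norm(\xi)|_p,1\}\ll H(\xi)^{-d-1}(\log 3H(\xi))^{-\kappa}.
\]
\end{theorem}

Leopoldt's conjecture states that $\delta=0$. Brumer \cite{Br} proved it for abelian fields. A proof for all number fields has been announced by OpenAI (see \cite[footnote 1]{An}); none of our proofs uses it. When $\delta=0$, the exponent \eqref{kappa} exceeds $1/r$ and $2/(r+1)$ by a factor of order $d^{1/4}$.

The constant $10^7$ is crude, and this gain shows only for very large $d$. The next two theorems do not involve $\delta$, and they improve Theorem BM as soon as $r\ge2$. The first one sharpens \eqref{conj}.

\begin{theorem}\label{T2}
Infinitely many real algebraic numbers $\xi$ of degree $d$ satisfy \eqref{app} and, at all places $v$ of $\Q(\xi)$ above $p$,
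\[
|\xi|_v\ll(\log 3H(\xi))^{-2/(r(2d-r+1))}.
\]
\end{theorem}

For totally real $\K$, the exponent $1/d^2$ becomes $2/(d(d+1))$. The random model suggests that this value is best possible, because a monic polynomial of degree $d$ over $\Z_p$ has all its roots divisible by $p^s$ with probability $p^{-sd(d+1)/2}$. We do not prove this optimality.

\begin{theorem}\label{T3}
The following exponents are admissible:
\begin{enumerate}
\item[(i)] $2/(r+1)$, in all cases;
\item[(ii)] $1/(r-r')$, if $\K$ has a proper subfield of unit rank $r'$;
\item[(iii)] $3/4$, if $\K$ is a totally real cubic field.
\end{enumerate}
\end{theorem}

Part (i) is the argument of \cite{BM26} transposed to our setting, and we claim no novelty for it. Part (ii) solves Problem 1 when $\K$ has exactly two real embeddings and a totally real subfield of index $2$. This covers $2^{1/4}$ and the Salem numbers of every degree. In general, Problem 1 remains open.

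The same constructions improve the known results on \eqref{dual}.

\begin{theorem}\label{T4}
For every basis $1,\theta_1,\dots,\theta_d$ of $\K$, the system \eqref{dual} has infinitely many solutions with $\kappa$ given by \eqref{kappa}. If $\K$ is a totally real cubic field, one can take $\kappa=3/4$.
\end{theorem}

Theorem \ref{T1} rests on short exponential sums modulo $p^s$ in many variables. In one variable, such sums were estimated with Vinogradov's method by Korobov \cite{Ko}, and by M\'erai and Shparlinski \cite{MS} for linear recurrences. We need a saving that grows with the number of variables. To get it, we multiply together copies of the sum in which a common shift is dilated by various factors. One of the dilations then forces cancellation. The mean value estimate that we use (Lemma \ref{Lmean}) adapts the $p$-adic method of Linnik \cite{Li} and Karatsuba \cite{Ka}. The proof of Theorem \ref{T3}\,(iii) is a $p$-adic version of the argument of Bambah and Chowla \cite{BC} on gaps between sums of two squares.

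Section 3 contains the lemmas, and the four theorems are proved in Sections 4 to 7. Implied constants may depend on $\alpha$, on $p$ and on any data declared fixed.

\section{Auxiliary lemmas}

Put $n=d+1$. Let $\cO$ be the ring of integers of $\K$ and $\sigma_0=\mathrm{Id},\sigma_1,\dots,\sigma_d$ its complex embeddings. Let $\tau_0,\dots,\tau_d$ be the embeddings of $\K$ in a sufficiently large finite extension $E$ of $\Q_p$, extended linearly to $\K_p=\K\otimes\Q_p$. From here on, $v$ is the valuation of $E$ with $v(p)=1$. For $z\in\K_p$ put $v(z)=\min_l v(\tau_lz)$, so that $\cO_p=\cO\otimes\Z_p$ is the set where $v\ge0$.

The positive units $\eta$ with $v(\eta-1)\ge2$ form a free abelian group $\Gamma$ of rank $r$. The map $\log_p:\Gamma\to p^2\cO_p$ is injective, it is inverted by $\exp$, and its values have trace zero. They span a $\Z_p$-module $M$ of rank $r-\delta$. We define the \emph{length} and the \emph{width} of $\eta\in\Gamma$ by
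\[
\ell(\eta)=-\frac{\log\eta}{d},\qquad
\omega(\eta)=\max_{1\le i\le d}\bigl|\log|\sigma_i\eta|-\ell(\eta)\bigr|.
\]
View $\Gamma$ as a lattice in $\R^r$ by the logarithmic embedding. For fixed $\varepsilon>0$, the inequalities $|\ell|\le T$, $\omega\le\varepsilon$ define a symmetric convex body whose volume is proportional to $T$.

Let $f$ be the minimal polynomial of $\alpha$ over $\Z$, and let $\alpha_i=\sigma_i\alpha$. For $c\in\cO$ put
\[
P_c(X)=D\sum_{i=0}^d\sigma_i(c)\,\frac{\alpha_if(X)}{X-\alpha_i},\qquad
\Phi(c)=\sum_{i=1}^dA_i\,\sigma_i(c),\quad\text{where } A_i=\frac{\alpha_i}{\alpha-\alpha_i}\ne0.
\]
The positive integer $D$ is chosen so that every $P_c$ lies in $\Z[X]$. The coefficients of $1$ and $X^d$ in $P_c$ are fixed non-zero multiples of $\Tr(c)$ and $\Tr(\alpha c)$. Moreover,
\begin{equation}\label{Pc}
P_c(\alpha)=D\alpha f'(\alpha)c,\qquad
P_c'(\alpha)=Df'(\alpha)\Phi(c)+\tfrac12D\alpha f''(\alpha)c.
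\end{equation}
The first two lemmas restate the construction of \cite{BM} in the form that we need.

\begin{lemma}\label{Lroot}
Fix $c\in\cO$. Let $\eta$ run through a sequence in $\Gamma$ with
\begin{equation}\label{good}
\ell(\eta)\to+\infty,\qquad\omega(\eta)\ll1,\qquad|\Phi(c\eta)|\gg e^{\ell(\eta)}.
\end{equation}
For large $\ell(\eta)$, the polynomial $P_{c\eta}$ has a real root $\xi$ of degree $d$ which satisfies \eqref{app} and
\[
\log 3H(\xi)\ll\ell(\eta),\qquad|\Norm(\xi)|_p\ll|\Tr(c\eta)/\Tr(\alpha c\eta)|_p.
\]
Infinitely many distinct numbers $\xi$ arise in this way.
\end{lemma}

\begin{proof}
Write $P=P_{c\eta}$ and $\ell=\ell(\eta)$. The coefficients of $P$ are $O(e^\ell)$, and \eqref{Pc} gives $|P(\alpha)|\asymp e^{-d\ell}$ and $|P'(\alpha)|\gg e^\ell$. Hence $P$ changes sign at a point $\xi$ with $0<|\alpha-\xi|\ll e^{-(d+1)\ell}$. As $H(\xi)\ll e^\ell$, we get \eqref{app}. By Schmidt's theorem \cite{Sc}, only finitely many algebraic numbers of degree less than $d$ satisfy $|\alpha-\xi|<H(\xi)^{-d-1/2}$. Since $\xi\to\alpha$, the degree of $\xi$ is eventually $d$. Then $P$ is a multiple of its minimal polynomial, which gives the bound for the norm.
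\end{proof}

\begin{lemma}\label{Lbox}
Fix $c\in\cO$ with $\Phi(c)\ne0$. Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be subgroups of $\Gamma$ with $[\Gamma:\Gamma_s]\ll p^{Bs}$, whose intersection lies in a proper subfield of $\K$. Then there are $\eta_s\in\Gamma_s$ satisfying \eqref{good} and $\ell(\eta_s)\ll p^{Bs}$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$. By van der Corput's form of Minkowski's theorem, $\gg T$ elements of $\Gamma$ have $|\ell|\le T$ and $\omega\le\varepsilon$. Sort them by their class modulo $\Gamma_s$ and by the arguments of their conjugates, up to $\varepsilon$. For a suitable $T\asymp p^{Bs}$, two of them fall together. Their quotient, taken in the right order, is an element $\eta_s\ne1$ of $\Gamma_s$ with $0\le\ell(\eta_s)\le2T$ and
\[
\sigma_i\eta_s=e^{\ell(\eta_s)}(1+O(\varepsilon)),\qquad1\le i\le d.
\]
For small $\varepsilon$ this gives $|\Phi(c\eta_s)|\gg e^{\ell(\eta_s)}$.

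If $\ell(\eta_s)$ had a bounded subsequence, one of these units $\eta$ would lie in every $\Gamma_s$. Then $\sigma_i\eta=\eta$ for some $i\ge1$, so $\ell(\eta)$ and $\omega(\eta)$ are both $O(\varepsilon)$. This is impossible for small $\varepsilon$, since $\Gamma$ is discrete.
\end{proof}

The next three lemmas prepare the proof of Theorem \ref{T1}. We write $\Mean$ for an average.

\begin{lemma}\label{Lmean}
Fix positive integers $h,R$ and a compact set of $\Q_p$-linearly independent $h$-tuples in $\cO_p$. Let $(w_1,\dots,w_h)$ belong to this set, let $b$ be a large multiple of $4R$, and put
\[
X=\{t_1w_1+\dots+t_hw_h:\ t_i\in\Z,\ 0\le t_i<p^b\}.
\]
There is a family of $O(b^Rp^{hb})$ systems $(B_\iota)_{1\le\iota\le R^2}$ of non-empty subsets of $X$ with the following properties.
\begin{enumerate}
\item[(a)] Let $\phi:X\to\C$ satisfy $|\phi|\le1$ and $|\Mean_X\phi|\ge\Theta\ge p^{-hb/8}$. Then some system has $|\Mean_{B_\iota}\phi|\ge\Theta/2$ for all $\iota$.
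\item[(b)] In any system, choose $x_\iota\in B_\iota$ uniformly and independently. The vector $(\sum_\iota x_\iota^a)_{1\le a\le R}$ takes any given value modulo $p^{Rb}\cO_p$ with probability $O(p^{-hR^2b/72})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $X$ with the box of the vectors $\bt=(t_1,\dots,t_h)$. A \emph{ball of depth} $u\le b$ is a residue class modulo $p^u$ in this box. Put $L_l(\bt)=\tau_l(\sum t_iw_i)$. By compactness, there is a set $J$ of $h$ indices such that $\det(L_l)_{l\in J}$ has valuation $O(1)$.

Let $q$ be a power of $p$. Given classes $\bt_1,\dots,\bt_R$ modulo $q$, call $i$ \emph{new at} $l$ if $L_l(\bt_i)\not\equiv L_l(\bt_{i'})\pmod q$ for all $i'<i$. Call the sequence \emph{spread} if each $i$ is new at $h/3$ or more indices of $J$. Prescribing more than $2h/3$ of the values $L_l(\bt)$, $l\in J$, modulo $q$ leaves $O(q^{h/3})$ classes $\bt$, with a constant independent of $q$. Choosing terms one at a time, we can therefore fix $q$ such that any set of at least $q^{h/2}/2$ classes contains a spread sequence.

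Put $\Delta=b/(4R)$. To form a system, take balls $C_1\supset\dots\supset C_R$ of depths $u_g\le b/2$, with $u_{g+1}\ge u_g+\Delta$, and a point $\bt^*\in C_R$. Inside each $C_g$, take a group of $R$ balls
\[
\bt\equiv\bt^*+p^{u_g}\bt_i\pmod{p^{u_g}q},\qquad1\le i\le R,
\]
where $\bt_1,\dots,\bt_R$ is a spread sequence depending on $g$. There are $O(b^Rp^{hb})$ systems.

(a) Write $\langle C\rangle=|\Mean_C\phi|$ and start with $C_1'=X$. Among the balls $C\subset C_g'$, let $C_g$ maximize $\langle C\rangle p^{-h\,\mathrm{depth}(C)/2}$, and call its depth $u_g$. Let $C_{g+1}'\subset C_g$ be a ball of depth $u_g+\Delta$ with $\langle C_{g+1}'\rangle\ge\langle C_g\rangle$. By induction,
\[
1\ge\langle C_g\rangle\ge\Theta\,p^{h(u_g-(g-1)\Delta)/2}\ge\Theta,
\]
so that $u_g\le b/4+(g-1)\Delta\le b/2$. Split $C_g$ into its $q^h$ classes $C$ modulo $p^{u_g}q$. Each has $\langle C\rangle\le q^{h/2}\langle C_g\rangle$, and the average of $\langle C\rangle$ is at least $\langle C_g\rangle$. So at least $q^{h/2}/2$ of them have $\langle C\rangle\ge\langle C_g\rangle/2$. We select a spread sequence among these.

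(b) Let $x^*\in X$ correspond to $\bt^*$. By the binomial theorem, the sums $\sum_\iota(x_\iota-x^*)^a$ are prescribed modulo $p^{Rb}$. Condition on the first $g-1$ groups. The members of the groups after the $g$-th are congruent to $x^*$ modulo $p^{u_g+\Delta}$. Write the members of the $g$-th group as $\bt^*+p^{u_g}\bt_i'$. It follows that the sums
\begin{equation}\label{lin}
\sum_{i=1}^RL_l(\bt_i')^a,\qquad l\in J,\quad1\le a\le R,
\end{equation}
are prescribed modulo $p^{a\Delta}$. It suffices to show that this has conditional probability $O(p^{-\Delta hR^2/18})$, and to multiply over the $R$ groups. As $R\Delta\le b-u_g$, we may take $\bt_i'$ to be Haar distributed in $\bt_i+q\Z_p^h$.

Let $k_l$ be the number of $i$ that are new at $l$. We have $\sum_{l\in J}k_l\ge hR/3$, hence $\sum_{l\in J}k_l^2\ge hR^2/9$. Keep only the polynomials \eqref{lin} with $a\le k_l$. Use the $L_l(\bt_i')$, $l\in J$, as coordinates, and differentiate with respect to those for which $i$ is new at $l$. The determinant is a product of factorials and Vandermonde determinants, and has valuation $O(1)$. So the Jacobian matrix in the original coordinates has a maximal minor of valuation $O(1)$ at every point.

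Now expand each polynomial in a $\Z_p$-basis of the integers of $E$. By multilinearity, at each point we can select one component of each polynomial and still have such a minor. Complete these components by the coordinates not used in the minor. By Hensel's lemma, on a ball of radius $\gg1$ the resulting map to $\Z_p^{hR}$ is injective and multiplies the measure by a factor $\gg1$. The probability is therefore
\[
\ll\prod_{l\in J}\prod_{a=1}^{k_l}p^{-a\Delta}\le p^{-\Delta hR^2/18}.\qedhere
\]
\end{proof}

The next lemma acts as an intermediate value theorem for the valuation of a power series.

\begin{lemma}\label{Lsweep}
Fix integers $R\ge k\ge16$. Let $\beta$ be a large integer such that $4R$ divides $S=k\beta$. There is a set $\Lambda$ of at most $16kR$ positive integers, all $O(p^{2\beta})$, with the following property. Let $z(\lambda)=\sum_{a\ge1}z_a\lambda^a$ have coefficients in $\cO_p$. Suppose that $v(z_a)\ge S$ for all $a\le k$, and that $v(z_a)<S/4$ for some $a\le R$. Then some $\lambda\in\Lambda$ satisfies
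\[
S-8\beta\le v(z(\lambda))\le S-7\beta.
\]
\end{lemma}

\begin{proof}
Put $u_0=S/(4R)$ and $u_{i+1}=\lfloor(1+\frac1{2k})u_i\rfloor$, and stop at the first term that is at least $\beta$. Let $\Lambda$ consist of the integers $p^{u_i}y$ with $1\le y\le S/u_i$. For large $\beta$ we have $u_{i+1}\ge(1+\frac1{3k})u_i$, so $|\Lambda|\le4R(3k+1)\le16kR$.

Let $V(u)=\min_a(v(z_a)+au)$. Then $V(u_0)<S/2\le S-8\beta$, while $V(u)\ge S$ for $u\ge\beta$. Also $V(u_{i+1})\le(1+\frac1{2k})V(u_i)$, because $v(z_a)\ge0$. So some $u=u_i$ satisfies
\[
S-8\beta\le V(u)\le S-15\beta/2.
\]
Modulo $p^S$, the series $z(p^uY)$ is a polynomial in $Y$ without constant term, of degree at most $S/u\le4R$. The least valuation of its coefficients is $V(u)$. By Lagrange interpolation, one of the integers $1\le y\le S/u$ gives $V(u)\le v(z(p^uy))\le V(u)+O(1)$.
\end{proof}

In what follows, a \emph{cone} is a non-empty open cone in $\{c\in\K\otimes\R:\Tr(c)=0\}$ that does not contain $0$. For $w_1,\dots,w_j\in\cO_p$ we write $W(\bt)=t_1w_1+\dots+t_jw_j$. The last lemma says that a few multipliers detect all coordinates $\tau_lz$ of an element $z$, apart from coordinates on which $W$ has small rank modulo $p^\beta$.

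\begin{lemma}\label{Lmult}
Fix positive integers $j,m,\rho$, a cone $\cU$ and $w^*\in\K_p\setminus\Q_p$. There are an integer $\nu_1$ and a finite set $\cC\subset\cU\cap\cO$, with $\Tr(cw^*)\ne0$ for all $c\in\cC$, such that the following holds. Let $\cC$ be coloured with $\rho$ colours, let $w_1,\dots,w_j\in\cO_p$, and let $\beta$ be an integer that is large in terms of the fixed data. Then there are $c_1,\dots,c_m\in\cC$ of the same colour and a set $I\subset\{0,\dots,d\}$ with these properties.
\begin{enumerate}
\item[(a)] Let $c_i'\in\cO_p$ satisfy $v(c_i'-c_i)\ge\nu_1$, and let $z\in\K_p\setminus\{0\}$ satisfy $v(\tau_lz)>v(z)$ for all $l\in I$. Then $v(\Tr(c_i'w_\mu z))\le v(z)+2\beta$ for some $i\le m$ and $\mu\le j$.
\item[(b)] At least $j-1-n/m$ integer vectors $\bt\in[0,p^\beta)^j$, linearly independent modulo $p$, satisfy $v(\tau_lW(\bt))\ge\beta$ for all $l\in I$.
\end{enumerate}
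\end{lemma}

\begin{proof}
The elements of trace zero in $\cO$ form a lattice of rank $d$, on which $\tau_1,\dots,\tau_d$ are independent linear forms and $c\mapsto\Tr(cw^*)$ is not zero. Let $\cC$ consist of its points in $\cU$ with coordinates in $[-Y,Y]$ and $\Tr(cw^*)\ne0$. Then $|\cC|\gg Y^d$. A non-zero polynomial of degree at most $n(n+1)$ in $\tau_1c,\dots,\tau_dc$ vanishes at only $O(Y^{d-1})$ of these points. Fix $Y$ so large that no such polynomial vanishes on a subset $\cC'$ with $|\cC'|\ge|\cC|/\rho$.

Consider polynomials $Q\ne0$ over $E$ of degree at most $n(n+1)$ in variables $X_{il}$, where $1\le i\le m$ and $1\le l\le d$. Write $Q(\mathbf c)$ for the value at $X_{il}=\tau_lc_i$, and $\|Q\|$ for the largest absolute value of a coefficient. No such $Q$ vanishes on all of $(\cC')^m$. By equivalence of norms, there is $\nu_1$ such that
\begin{equation}\label{gen}
\max_{\mathbf c\in(\cC')^m}|Q(\mathbf c)|_p>p^{-\nu_1}\|Q\|
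\end{equation}
for all these $Q$ and $\cC'$. We take for $\cC'$ the largest colour class.

Let $L_l=(\tau_lw_1,\dots,\tau_lw_j)\in E^j$, and let $\bar L_l$ be its class in $E^j/EL_0$. Equip $(E^j/EL_0)^m\oplus E^n$ and its exterior powers with the norms induced by the maximum norm. With $\mathbf e_0,\dots,\mathbf e_d$ the standard basis of $E^n$, put
\[
\mathbf a_0=(0,\dots,0,p^{3\beta}\mathbf e_0),\qquad
\mathbf a_l=(X_{1l}\bar L_l,\dots,X_{ml}\bar L_l,\,p^{3\beta}\mathbf e_l)\quad(1\le l\le d).
\]
Let $\Pi=\mathbf a_0\wedge\dots\wedge\mathbf a_d$, and let $\Pi_l$ be the same product with $\mathbf a_l$ omitted. From each of $\Pi,\Pi_0,\dots,\Pi_d$ take a coordinate of largest norm in an orthonormal basis, and apply \eqref{gen} to the product of these coordinates. By Gauss's lemma, we get $\mathbf c\in(\cC')^m$ with
\[
|\Pi(\mathbf c)|>p^{-\nu_1}\|\Pi\|,\qquad|\Pi_l(\mathbf c)|>p^{-\nu_1}\|\Pi_l\|\quad(0\le l\le d).
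\]
The distance from $\mathbf a_l(\mathbf c)$ to the span of the other vectors is $\gamma_l=|\Pi(\mathbf c)|/|\Pi_l(\mathbf c)|$. By these inequalities, it does not change when $\mathbf c$ is replaced by $\mathbf c'$ as in (a). Let $I$ be the set of $l$ such that $\gamma_{l'}<p^{-2\beta}$ for every $\tau_{l'}$ inducing the same place of $\K$ as $\tau_l$.

(a) By hypothesis, there is an index $l$ with $v(\tau_lz)=v(z)$ and $\gamma_l\ge p^{-2\beta}$. So the vector $\sum_{l'}\tau_{l'}(z)\,\mathbf a_{l'}(\mathbf c')$ has norm at least $p^{-v(z)-2\beta}$. Its last block is smaller than this, and its $i$-th block is the class of $(\Tr(c_i'w_\mu z))_{\mu\le j}$. This proves (a).

(b) Let $L_l^{(i)}\in(E^j)^m$ be $L_l$ placed in the $i$-th block. For $l\ge1$ we have $\partial\Pi/\partial X_{il}=\pm\bar L_l^{(i)}\wedge\Pi_l$, whose norm at $\mathbf c$ is at most $\|\Pi\|<p^{\nu_1}|\Pi(\mathbf c)|$. So $\bar L_l^{(i)}$ is within $p^{\nu_1}\gamma_l$ of the span of $\mathbf a_0(\mathbf c),\dots,\mathbf a_d(\mathbf c)$. Consequently, all the $L_l^{(i)}$ with $l\in I$ lie within $p^{\nu_1-2\beta}$ of a single subspace of $(E^j)^m$ of dimension at most $n+m$.

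The set $I$ corresponds to a direct factor $\cO_I$ of $\cO_p$. Put the map $\Z_p^j\to\cO_I$ induced by $W$ in Smith normal form. We get a basis $\bt_1,\dots,\bt_j$ of $\Z_p^j$ and an integer $g$ as follows. The first $g$ vectors map to $p^{\beta_1}y_1,\dots,p^{\beta_g}y_g$, where $\beta_i<\beta$ and the $y_i$ are part of a basis of $\cO_I$. The others map into $p^\beta\cO_I$.

There is a set $I'\subset I$ of $g$ indices such that $\det(\tau_ly_i)_{l\in I',\,i\le g}$ has valuation $O(1)$. Thus $|\sum_{l\in I'}x_lL_l|\gg p^{-\beta}\max|x_l|_p$ for all $x_l\in E$, and the $mg$ vectors $L_l^{(i)}$, $l\in I'$, satisfy the same inequality. For large $\beta$, they cannot all be within $p^{\nu_1-2\beta}$ of a subspace of dimension less than $mg$. Hence $mg\le n+m$. It remains to reduce $\bt_{g+1},\dots,\bt_j$ modulo $p^\beta$.
\end{proof}

\section{Proof of Theorem 1}

We first solve the congruence in a box whose side is a small power of the modulus.

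\begin{proposition}\label{P1}
Fix integers $j\ge4$ and $\rho\ge17$ with
\begin{equation}\label{cond}
(10^5n\rho)^3\le j^4.
\end{equation}
Fix a cone $\cU$ and $\Q_p$-linearly independent elements $w_1^*,\dots,w_j^*\in\cO_p$ of trace zero. There is a finite set $\cC\subset\cU\cap\cO$ such that, for every large integer $\nu$, there is a positive integer $\beta_0$ with the following property. If $v(w_\mu-p^\nu w_\mu^*)\ge2\nu$ for $1\le\mu\le j$, and $\beta$ is a positive multiple of $\beta_0$, then
\[
v\bigl(\Tr(c\exp W(\bt))\bigr)=\rho\beta-1
\]
for some $c\in\cC$ and some integer vector $\bt\in[0,p^{20\beta}]^j$.
\end{proposition}

\begin{proof}
Put $m=\lceil4n/j\rceil\le5n/j$ and $h=\lceil j/2\rceil$. Take $\cC$ and $\nu_1$ from Lemma \ref{Lmult}, with $w^*=w_1^*$. Fix $\nu\ge\nu_1$ so large that $\nu\ge v(\Tr(cw_1^*))+2$ for all $c\in\cC$, and that all the permitted tuples $(w_\mu)$ are linearly independent. These tuples form a compact set, and our estimates are uniform on it. We let $\beta$ be large and divisible enough for the parameters below to be integers. We suppose that there is no solution and seek a contradiction.

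\smallskip
\emph{Step 1: large exponential sums.}
Put $N=p^{20\beta}$ and $F_c(\bt)=\Tr(c\exp W(\bt))$. Fix a smooth non-zero function $\psi:\R^j\to[0,1]$ supported in $(0,1)^j$. Poisson summation gives the following fact. Let $\Psi$ be a product of boundedly many translates of $\psi$. Let $G:\Z^j\to\C$ be bounded by $1$, periodic modulo $p^u$ with $u\le16\beta$, and of mean zero. Then
\begin{equation}\label{poisson}
N^{-j}\sum_{\bt\in\Z^j}\Psi(\bt/N)G(\bt)\ll_Ap^{-A\beta}\qquad\text{for every }A.
\end{equation}

Let $\chi$ be the standard character of $\Q_p/\Z_p$. For $\theta\in\Q_p/\Z_p$ put
\[
\Sigma_c(\theta)=N^{-j}\sum_{\bt\in\Z^j}\psi(\bt/N)\,\chi(\theta F_c(\bt)).
\]
With $s=\rho\beta$, the congruence $F_c(\bt)\equiv p^{s-1}\pmod{p^s}$ has no solution in the box. Hence
\begin{equation}\label{orth}
\sum_{p^s\theta=0}\chi(-p^{s-1}\theta)\,\Sigma_c(\theta)=0,\qquad c\in\cC.
\end{equation}
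We have $F_c(0)=0$ and $e_c:=\min_\mu v(\Tr(cw_\mu))\le2\nu-2$. The coefficients of $F_c$ in degree at least $2$ have valuation at least $2\nu-1$. So $p^{-e_c}F_c$ is congruent modulo $p$ to a non-zero linear form, and it carries the Haar measure of $\Z_p^j$ to that of $\Z_p$.

Therefore the $\theta$ of order at most $p^{e_c}$ contribute $\gg1$ to \eqref{orth}. The other $\theta$ of order at most $p^{16\beta}$ contribute $o(1)$, by \eqref{poisson}. It follows that each $c\in\cC$ has a frequency $\theta_c$, of order $p^{s_c}$, with
\[
16\beta<s_c\le\rho\beta,\qquad|\Sigma_c(\theta_c)|\ge p^{-2s_c}.
\]
Give $c$ the colour $\lceil s_c/\beta\rceil$. Lemma \ref{Lmult} provides a set $I$ and elements $c_1,\dots,c_m$ of one colour $k$, where $17\le k\le\rho$. Put
\[
S=k\beta,\qquad R=1200\,mk,\qquad b=\frac S{4R}.
\]
Write $\theta_i$ and $s_i$ for $\theta_{c_i}$ and $s_{c_i}$, so that $S-\beta<s_i\le S$.

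\smallskip
\emph{Step 2: a lower bound.}
Since $j-1-n/m\ge j/2$, Lemma \ref{Lmult}\,(b) provides $h$ vectors. Their images under $W$ stay in a fixed compact set of independent $h$-tuples. Let $X$ be the set attached to these images in Lemma \ref{Lmean}. Each $x\in X$ equals $W(\bt_x)$, where $\bt_x$ has non-negative integer entries of size $O(p^{2\beta})$, and
\begin{equation}\label{deep}
v(\tau_lx)\ge\beta,\qquad l\in I.
\end{equation}
Take $\Lambda$ from Lemma \ref{Lsweep}, and put $f_i(\bt)=\psi(\bt/N)\chi(\theta_iF_{c_i}(\bt))$. Let $y=(\mathbf y_{i\lambda})_{i\le m,\,\lambda\in\Lambda}$ run through all families of integer points of $[-N,N]^j$, and define
\[
\phi_x(y)=\prod_{i=1}^m\prod_{\lambda\in\Lambda}f_i(\mathbf y_{i\lambda}+\lambda\bt_x),\qquad x\in X.
\]
Each factor is supported in $[-N,N]^j$. So $\Mean_y\phi_x(y)$ does not depend on $x$, and its modulus is $\gg p^{-2Sm|\Lambda|}$. By \eqref{cond},
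\[
2Sm|\Lambda|\le128\,mkR^2b\le128\cdot1200^2\,(5n\rho/j)^3\,b\le hb/1000.
\]
Put $\Theta=p^{-hb/500}$. Then $|\Mean_{x\in X}\phi_x(y)|\ge\Theta$ for a proportion at least $\Theta$ of the $y$. By Lemma \ref{Lmean}\,(a) and the box principle, there is one system $(B_\iota)$ such that
\begin{equation}\label{lower}
\mathcal J:=\Mean_y\Bigl|\prod_{\iota=1}^{R^2}\Mean_{x\in B_\iota}\phi_x(y)\Bigr|^2
\gg\Theta^{2R^2+1}b^{-R}p^{-hb}\gg p^{-hR^2b/200}.
\end{equation}

\smallskip
\emph{Step 3: reduction to pairs.}
For $\bx=(x_\iota)\in\prod B_\iota$, put $\phi_\bx=\prod_\iota\phi_{x_\iota}$. Sort the tuples $\bx$ into classes according to the residues modulo $p^S\cO_p$ of $\sum_\iota x_\iota^a/a!$, for $1\le a\le2k$. Since $n/m\le h/2$, the number of classes is at most
\[
p^{2knS}\le p^{hR^2b/300}.
\]
Choose $\bx$ uniformly, and then $\bx'$ uniformly in the class of $\bx$. The Cauchy--Schwarz inequality over the classes gives
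\begin{equation}\label{cs}
\mathcal J\le\Mean_{\bx,\bx'}\,\Mean_y\,\phi_\bx(y)\overline{\phi_{\bx'}(y)}.
\end{equation}
Call the pair \emph{degenerate} if $\sum x_\iota^a\equiv\sum (x_\iota')^a\pmod{p^{Rb}\cO_p}$ for $1\le a\le R$. If $\bx$ lies in a class of probability $\pi$, this has conditional probability $O(\pi^{-1}p^{-hR^2b/72})$, by Lemma \ref{Lmean}\,(b). Summing over the classes, we see that the degenerate pairs contribute
\begin{equation}\label{degen}
\ll p^{hR^2b/300-hR^2b/72}\le p^{-hR^2b/100}
\end{equation}
to \eqref{cs}.

\smallskip
\emph{Step 4: cancellation for the other pairs.}
For a non-degenerate pair, consider the series
\[
z(\lambda)=\sum_\iota\bigl(\exp(\lambda x_\iota)-\exp(\lambda x_\iota')\bigr)=\sum_{a\ge1}z_a\lambda^a.
\]
Its coefficients lie in $\cO_p$. We have $v(z_a)\ge S$ for $a\le2k$, and $v(z_a)<Rb=S/4$ for some $a\le R$. Lemma \ref{Lsweep} gives $\lambda\in\Lambda$ such that $z=z(\lambda)$ satisfies
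\begin{equation}\label{window}
S-8\beta\le v(z)\le S-7\beta.
\end{equation}
For $l\in I$ and $a>2k$, \eqref{deep} yields $v(\tau_lz_a)\ge a(\beta-1)\ge S$. Hence $v(\tau_lz)\ge S>v(z)$ for all $l\in I$.

The average over $y$ in \eqref{cs} is a product of averages over the separate points of the family $y$, each of modulus at most $1$. For our $\lambda$, the average over $\bt=\mathbf y_{i\lambda}$ is that of $\Psi(\bt/N)G_i(\bt)$, where $\Psi$ is a product of $2R^2$ translates of $\psi$ and
\[
G_i(\bt)=\chi\bigl(\theta_i\Tr(c_iz\exp W(\bt))\bigr).
\]
By \eqref{window}, $G_i$ is periodic modulo $p^{8\beta}$. We claim that some $G_i$ has mean zero.

Otherwise, for each $i$ there is a class $\bt_i+p^{4\beta}\Z^j$ on which $G_i$ has non-zero mean. Put $c_i'=c_i\exp W(\bt_i)$, so that $v(c_i'-c_i)\ge\nu_1$. As $v(z)+8\beta\ge s_i$, the terms of degree at least $2$ drop out and
\[
G_i(\bt_i+p^{4\beta}\bt)=G_i(\bt_i)\,\chi\Bigl(\theta_ip^{4\beta}\sum_{\mu=1}^jt_\mu\Tr(c_i'w_\mu z)\Bigr).
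\]
This character of $\bt$ must be trivial. Thus, for all $i$ and $\mu$,
\[
v(\Tr(c_i'w_\mu z))\ge s_i-4\beta>S-5\beta\ge v(z)+2\beta.
\]
This contradicts Lemma \ref{Lmult}\,(a) and proves the claim.

By \eqref{poisson}, the non-degenerate pairs contribute $O_A(p^{-A\beta})$ to \eqref{cs}. With \eqref{degen} we obtain $\mathcal J\ll p^{-hR^2b/100}$. For large $\beta$, this contradicts \eqref{lower}.
\end{proof}

We now find a suitable box of units.

\begin{proposition}\label{P2}
Let $\kappa$ be given by \eqref{kappa}. Fix a cone $\cU$ and a sign $\pm$. There is a finite set $\cC\subset\cU\cap\cO$ such that, for every large $\nu$, there are $c\in\cC$ and a sequence of units $\eta\in\Gamma$ with $v(\eta-1)\ge\nu$ and
\[
\ell(\eta)\to\pm\infty,\qquad\omega(\eta)\to0,\qquad\arg\sigma_1\eta\to0,\qquad|\Tr(c\eta)|_p\ll_\nu|\ell(\eta)|^{-\kappa}.
\]
\end{proposition}

\begin{proof}
The pairs $(\eta,\varphi)\in\Gamma\times\R$ with $\sigma_1\eta=|\sigma_1\eta|e^{\mathrm i\varphi}$ form a lattice $\widetilde\Gamma$ of rank $r+1$, which we write additively. For large $T$, consider the norm
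\[
\|(\eta,\varphi)\|_T=\max\{|\ell(\eta)|/T,\ \omega(\eta),\ |\varphi|\}.
\]
By Minkowski's second theorem, $\widetilde\Gamma$ has a basis $g_i=(\eta_i,\varphi_i)$ such that $\|g_i\|_T=T^{-x_i}$, with
\begin{equation}\label{mink}
x_1\ge\dots\ge x_{r+1},\qquad x_1+\dots+x_{r+1}\ge1-o(1).
\end{equation}
Changing signs, we arrange that $\pm\ell(\eta_i)\ge0$ for all $i$.

Suppose first that $x_1\ge2\kappa$ for arbitrarily large $T$. Then $\eta_1\ne1$, since $|\varphi_1|<2\pi$. Take $\eta=\eta_1^{p^s}$ with $p^s\asymp T^\kappa$, and take any fixed $c\in\cU\cap\cO$. We have $\|p^sg_1\|_T\to0$, and $|\Tr(c\eta)|_p\le p^{-s}$ because $\Tr(c)=0$. These units differ from $1$ and tend to $1$ in $\K_p$, while their widths are bounded. So $|\ell(\eta)|\to\infty$, and we are done.

Suppose now that $x_1<2\kappa$ for all large $T$. Put $j_0=\lceil(10^7n)^{3/4}\rceil$. There is an integer $j$ with $j_0<j\le r-\delta$ and
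\[
x_{j+\delta+1}\ge x:=10^7\kappa nj^{-4/3}.
\]
Indeed, otherwise the sum in \eqref{mink} would be at most
\[
2\kappa(j_0+\delta+1)+10^7\kappa n\sum_{j>j_0}j^{-4/3}\le\kappa(5j_0+2\delta+2)\le\tfrac12.
\]
The logarithm maps $\widetilde\Gamma/p\widetilde\Gamma$ onto $M/pM$, with a kernel of dimension $\delta+1$. So $j$ of the first $j+\delta+1$ basis vectors have logarithms that are part of a basis of $M$. Rename them $g_1,\dots,g_j$.

Along a sequence $T\to\infty$, the integer $j$ is constant and each $\log_p\eta_\mu$ converges to a limit $w_\mu^*$. These limits are again part of a basis of $M$. The integer $\rho=\lfloor10^{-5}j^{4/3}/n\rfloor$ satisfies \eqref{cond}, $\rho\ge100$ and $\rho x\ge50\kappa$.

Apply Proposition \ref{P1} with $w_\mu=p^\nu\log_p\eta_\mu$, and with the largest multiple $\beta$ of $\beta_0$ such that $p^{21\beta}\le T^x$. We get $c\in\cC$ and $\bt$, and we put $(\eta,\varphi)=p^\nu\sum t_\mu g_\mu$. Then $\pm\ell(\eta)\ge0$ and
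\[
\|(\eta,\varphi)\|_T\ll p^{20\beta}T^{-x}\to0,\qquad0<|\Tr(c\eta)|_p\ll T^{-\rho x/21}\le T^{-\kappa}.
\]
Along a subsequence $c$ is constant. The second estimate shows that each unit occurs only finitely often, so $|\ell(\eta)|\to\infty$. Since $|\ell(\eta)|\le T$, the proof is complete.
\end{proof}

To deduce Theorem \ref{T1}, let $\cU$ be the set of $c\in\K\otimes\R$ with $\Tr(c)=0$, $\Tr(\alpha c)\ne0$ and
\begin{equation}\label{cone}
|\operatorname{Re}(A_1\sigma_1c)|>\sum_{i\ge2,\ \sigma_i\ne\bar\sigma_1}|A_i\sigma_ic|.
\end{equation}
This cone is not empty. Indeed, we can make the right-hand side vanish, choose $\sigma_1c$ freely, and adjust $\sigma_0c$ to get trace zero. The condition $\Tr(\alpha c)\ne0$ only removes a hyperplane.

Apply Proposition \ref{P2} with the sign $+$. Take $\nu$ so large that $|\Tr(\alpha c\eta)|_p=|\Tr(\alpha c)|_p$ whenever $c\in\cC$ and $v(\eta-1)\ge\nu$. Since $\omega(\eta)$ and $\arg\sigma_1\eta$ tend to $0$, \eqref{cone} gives $|\Phi(c\eta)|\gg e^{\ell(\eta)}$. Lemma \ref{Lroot} now provides infinitely many real $\xi$ of degree $d$ with \eqref{app} and
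\[
|\Norm(\xi)|_p\ll\ell(\eta)^{-\kappa}\ll(\log 3H(\xi))^{-\kappa}.
\]
Theorem \ref{T1} is proved. \qed

\section{Proof of Theorem 2}

Let $c_0\in\cO$ be a non-zero integer multiple of $\alpha^{d-1}/f'(\alpha)$. By \eqref{Pc}, the polynomial $P_{c_0}$ is a non-zero constant multiple of $X^d$. Hence $\Tr(c_0)=0$ and $\Tr(\alpha c_0)\ne0$.

As in \cite[Section 4]{BM}, we also have $\Phi(c_0)\ne0$. Otherwise \eqref{Pc} would give
\[
d=\frac{\alpha f''(\alpha)}{2f'(\alpha)}=\sum_{i=1}^d\frac\alpha{\alpha-\alpha_i},
\]
whereas the two sides have traces $d(d+1)$ and $d(d+1)/2$.

The point of the proof is that the polynomials with small $p$-adic roots correspond to a ring. Let $a$ be a positive integer such that $\zeta=a/\alpha\in\cO$. For $s\ge0$ put
\[
\mathcal R_s=\Z_p[p^s\zeta]=\bigoplus_{k=0}^d\Z_p\,p^{sk}\zeta^k,\qquad
\Gamma_s=\{\eta\in\Gamma:\log_p\eta\in p^2\mathcal R_s\}.
\]
The group $\Gamma_0$ has finite index in $\Gamma$, and the $\Gamma_s$ decrease to $\{1\}$. The quotient $\Gamma_0/\Gamma_s$ is generated by $r$ elements and embeds in $\bigoplus_{k=1}^d\Z/p^{sk}\Z$. Its order is thus at most $p^{Bs}$, where
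\[
B=d+(d-1)+\dots+(d-r+1)=r(2d-r+1)/2.
\]
Lemma \ref{Lbox}, with $c=c_0$, gives units $\eta_s\in\Gamma_s$ with $\ell(\eta_s)\ll p^{Bs}$.

Since $\mathcal R_s$ is a closed ring, $\eta_s=\exp(\log_p\eta_s)$ lies in $1+p^2\mathcal R_s$. So $\eta_s=\sum_ku_kp^{sk}\zeta^k$, with $u_k\in\Z_p$ and $|u_0|_p=1$. By \eqref{Pc}, the polynomial $P_{c_0\eta_s}$ is proportional to
\[
\sum_{k=0}^du_k(ap^s)^kX^{d-k}.
\]
All its $p$-adic roots therefore have absolute value at most $p^{-s}\ll\ell(\eta_s)^{-1/B}$. We conclude with Lemma \ref{Lroot}. \qed

\section{Proof of Theorem 3}

(i) Keep $c_0$ from Section 5. Following \cite{BM26}, let $\Gamma_s$ be the group of $\eta\in\Gamma^{p^s}$ such that $v(\Tr(c_0\log_p\eta))\ge2s$. Its index in $\Gamma$ is at most $p^{(r+1)s}$. For $\eta\in\Gamma_s$, the exponential series gives $|\Tr(c_0\eta)|_p\le p^{-2s}$. Also $|\Tr(\alpha c_0\eta)|_p\gg1$ for large $s$. Lemmas \ref{Lbox} and \ref{Lroot} give the result.

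\smallskip
(ii) Let $\K'$ be the subfield, and consider the space of $c\in\K$ with $\Tr(c\K')=0$. The form $\Tr(\alpha c)$ does not vanish on it, because $\alpha\notin\K'$. Nor does $\Phi$. Indeed, some $\sigma_i$ with $i\ge1$ is the identity on $\K'$. The complexified space then contains the vector with $\sigma_ic=-\sigma_0c=1$ and all other coordinates zero, at which $\Phi=A_i$. So we can fix $c\in\cO$ in this space with $\Tr(\alpha c)\Phi(c)\ne0$.

Fix a large $\nu$, and let $\Gamma_s$ be the group of $\eta\in\Gamma^{p^\nu}$ with $\log_p\eta\in\K'\otimes\Q_p+p^s\cO_p$. It contains $\Gamma^{p^\nu}\cap\K'$ and $\Gamma^{p^{\nu+s}}$, so its index is $O(p^{(r-r')s})$. For $s\ge2$, every $\eta\in\Gamma_s$ is congruent modulo $p^s\cO_p$ to an element of $\K'\otimes\Q_p$. Hence $|\Tr(c\eta)|_p\le p^{-s}$, and the intersection of the $\Gamma_s$ lies in $\K'$. As $|\Tr(\alpha c\eta)|_p\gg1$, Lemmas \ref{Lbox} and \ref{Lroot} apply again.

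\smallskip
(iii) Here $r=2$. If $\delta>0$, the group $\{\eta\in\Gamma:\log_p\eta\in p^sM\}$ has index at most $p^s$. Lemmas \ref{Lbox} and \ref{Lroot}, with $c=c_0$, then give the exponent $1$. So assume that $M$ spans the plane of trace zero in $\K_p$.

Equip $\Gamma$ with the norm $\max\{|\ell|/T,\omega\}$. If $\omega(\eta)=0$, two conjugates of $\eta^2$ coincide, so $\eta=1$. Hence the shortest vector changes infinitely often as $T\to\infty$, and at each change the two successive minima are equal. For these $T$, the lattice $\Gamma$ has a basis $\eta_1,\eta_2$ of norms $O(T^{-1/2})$. Along a subsequence, the $w_i=\log_p\eta_i$ converge to a basis $w_1^*,w_2^*$ of $M$.

Replacing $\eta_1$ by $\eta_1\eta_2^k$ for a suitable fixed $k$, we may assume that the three numbers $\tau_lw_1^*$ are distinct and that $w_1^*\notin\Q_p+\Q_p\alpha$. After inversions and a further extraction, we may also assume that $\ell(\eta_i)\ge0$. Let $c^*\ne0$ in $\cO_p$ be orthogonal to $1$ and $w_1^*$ for the trace form. Then $c^*$ is not orthogonal to any of $w_2^*$, $(w_1^*)^2$ and $\alpha$.

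Put $F(t_1,t_2)=\Tr(c\exp(t_1w_1+t_2w_2))$. For $c=c^*$ and $w_i=w_i^*$, we have $F=\partial_1F=0$ and $\partial_2F\cdot\partial_1^2F\ne0$ at the origin. Fix $c\in\cO$ sufficiently close to $c^*$, with $|A_1\sigma_1c|>2|A_2\sigma_2c|$. For large $T$, the implicit function theorem gives a point $(t_1^0,t_2^0)\in\Z_p^2$ near the origin where $F=\partial_1F=0$. Thus
\[
F(t_1^0+X,t_2^0+Y)\equiv aY+bX^2\pmod{(X^3,XY,Y^2)\,\Z_p[[X,Y]]},
\]
with $|a|_p\asymp|b|_p\asymp1$. Moreover, $|\Tr(\alpha c\exp(t_1w_1+t_2w_2))|_p\gg1$ in a neighbourhood of this point of fixed size.

Let $C$ be a large constant and $u$ a large integer. Choose an integer $t_2\in[0,p^{2u+C})$ with $t_2-t_2^0\equiv-(b/a)p^{2u}\pmod{p^{2u+C}}$. The series
\[
G(Z)=p^{-2u}F(t_1^0+p^uZ,t_2)
\]
is then congruent to $b(Z^2-1)$ modulo $p^C$. By Hensel's lemma, it has a zero $Z_0\in\Z_p$ with $|G'(Z_0)|_p\asymp1$. Choose an integer $t_1\in[0,p^{2u+1})$ with $v(t_1-t_1^0-p^uZ_0)=2u$. Then $|F(t_1,t_2)|_p\asymp p^{-3u}$.

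Take $p^{2u}\asymp T^{1/2}$, small enough for $\eta=\eta_1^{t_1}\eta_2^{t_2}$ to satisfy $0\le\ell(\eta)\le T$ and $\omega(\eta)\le1/10$. We obtain $|\Tr(c\eta)|_p\asymp T^{-3/4}$, which forces $\ell(\eta)\to\infty$. By the choice of $c$, condition \eqref{good} holds, and Lemma \ref{Lroot} completes the proof. \qed

\section{Proof of Theorem 4}

Proposition \ref{P2}, with the sign $-$, gives $c\ne0$ in $\cO$ and units $\eta\to+\infty$ with
\[
|\sigma_k\eta|\asymp\eta^{-1/d}\quad(1\le k\le d),\qquad|\Tr(c\eta)|_p\ll(\log\eta)^{-\kappa}.
\]
For a totally real cubic field, the proof of Theorem \ref{T3}\,(iii) gives the same with $\kappa=3/4$, on taking the lengths negative instead of positive.

Let $D'$ be a positive integer with $D'\theta_i\in\cO$ for all $i$. Put $Q=D'\Tr(c\eta)$ and $Q_i=D'\Tr(\theta_ic\eta)$. These are integers, $|Q|\asymp\eta$, and
\[
|Q\theta_i-Q_i|=D'\Bigl|\sum_{k=1}^d(\theta_i-\sigma_k\theta_i)\,\sigma_k(c\eta)\Bigr|\ll|Q|^{-1/d}.
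\]
So the integers $|Q|$ satisfy \eqref{dual}. \qed

\end{document}
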